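\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Linear Programming Decoding of Random Errors: A Short Primal Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalakis, Dimakis, Karp and Wainwright proved that linear programming (LP) decoding of a random low-density parity-check code corrects a constant fraction of random errors, with a failure probability that is exponentially small once the code is conditioned to be an expander. We give a short, self-contained proof of their theorem. A level set of any pseudocodeword that defeats the decoder yields a set of bits with too few checks. Expansion excludes small sets of this kind, and one first-moment bound excludes the rest. The argument needs no dual witness, matching or numerical optimization. It ends in a single explicit inequality and applies to every rate and every bit degree of at least four. For rate $1/2$ and degree $8$, a hand calculation raises the guaranteed error fraction from $0.002$ to $0.006$.
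\end{abstract}

\section{Introduction}

Low-density parity-check (LDPC) codes~\cite{Gal} are defined by sparse bipartite graphs and are usually decoded by passing messages along the edges. Density evolution~\cite{RU} predicts the limiting bit error rate of such decoders, but it does not by itself bound the chance of losing a block of a given length. The linear programming (LP) decoder of Feldman, Wainwright and Karger~\cite{FWK} is better suited to that question, because its success is a statement about one linear function on one polytope.

Our subject is the theorem of Daskalakis, Dimakis, Karp and Wainwright~\cite{DDKW} on LP decoding of random codes under random bit flips. We give it a much shorter proof.

\subsection{Previous work}

Feldman et al.~\cite{FMSSW} showed that on a good expander the LP decoder corrects every error pattern of small linear weight. They obtain a dual solution from a matching of bits to checks. Viderman~\cite{Vid} simplified this worst-case proof, keeping the dual solution and Hall's theorem.

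Daskalakis et al.~\cite{DDKW} treated random errors, and reached an error fraction of $0.002$ at rate $1/2$, about ten times the worst-case figure. Their proof passes from a dual solution to a hyperflow, then to a generalized matching, and then to Hall's condition. That condition is verified in a modified probability model, over several ranges of set sizes, and the resulting exponent is maximized numerically in several variables. Khajehnejad et al.~\cite{KDHVB} later derived robustness of the decoder from the same matchings.

A second line of work relies on girth. Building on Koetter and Vontobel~\cite{KV06}, Arora, Daskalakis and Steurer~\cite{ADS} gave a primal analysis showing that $(3,6)$-regular codes of logarithmic girth tolerate an error rate of $0.05$. This does not recover the theorem of~\cite{DDKW}: it concerns different graphs, and its failure bound $\exp(-n^{\gamma})$ is not exponential in the block length~$n$.

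\subsection{Our contributions}

Our proof has two main steps. First, we add up one inequality for each check near the errors and pass to level sets. This leads from a decoding failure directly to what we call an \emph{overloaded} set of bits. Second, we show that the expected number of overloaded sets of size $s$ is at most $\theta_n^s$, with the same explicit $\theta_n$ for every $s$. This one estimate, made in the original ensemble, replaces the case analysis and the optimization of~\cite{DDKW}.

Several ingredients are borrowed. Overloaded sets are a variant of the contracting sets of~\cite{DDKW}, and our demands are modeled on the request numbers used there. Small sets are excluded by expansion, as in~\cite{FMSSW,DDKW}. The check inequality is the one that defines the fundamental cone~\cite{KV03}. Passing to level sets is a standard device; Berinde et al.~\cite{BGIKS} use it in compressed sensing, in the form of sorting coordinates and counting colliding edges. Our way of breaking ties with one extra error is related to the trade of noise for slack in~\cite{BGU}. What is new is the direct route to a Hall-type condition in this setting, and the estimate that is uniform in~$s$.

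\subsection{Probabilistic expanders}

A by-product of~\cite{DDKW} is that, in a random graph, almost every set of bits of a suitable linear size expands together with all of its subsets. Our proof gives this too, since a set of flipped bits is overloaded precisely when it fails to expand.

Section~\ref{sec:back} fixes notation. Section~\ref{sec:main} states the theorem and gives the deterministic steps, and Section~\ref{sec:proof} gives the probabilistic step. Section~\ref{sec:conc} concludes. The appendix contains a standard expansion estimate and comparisons with earlier constants.

\section{Background and Problem Formulation}
\label{sec:back}

\subsection{Low-density parity-check codes}

A code is given by a bipartite graph on a set $V$ of $n$ bits and a set $C$ of $m$ checks. We write $N(\cdot)$ for neighborhoods. The local code $\mathcal{C}_a$ of a check $a$ consists of the words in $\{0,1\}^V$ that have even weight on $N(a)$. A codeword is a word lying in every local code. For a vector $x\in\mathbb{R}^V$ and a set $S\subseteq V$, we write $x(S)=\sum_{i\in S}x_i$.

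\subsection{LP decoding}

On the binary symmetric channel, the LP decoder finds the point of
\[
\cP=\bigcap_{a\in C}\operatorname{conv}(\mathcal{C}_a)
\]
nearest to the received word in $\ell_1$ distance. It succeeds if the transmitted codeword is the only nearest point.

For a codeword $y$, the map $x\mapsto(|x_i-y_i|)_{i\in V}$ is an affine isometry of the unit cube that preserves each local code, and hence $\cP$. We may therefore assume that $y=0$ was sent. If $F_0$ is the set of flipped bits, the decoder then fails exactly when
\begin{equation}\label{eq:fail}
x(F_0)\ge x(V\setminus F_0)\quad\text{for some nonzero }x\in\cP .
\end{equation}
In particular, enlarging $F_0$ preserves failure.

Besides $x\ge0$, we use only one property of the points $x\in\cP$. For every check $a$,
\begin{equation}\label{eq:cone}
2\max_{i\in N(a)}x_i\le x(N(a)),
\end{equation}
where an empty maximum is $0$. This holds on $\mathcal{C}_a$ because a positive even weight is at least two. It extends to $\operatorname{conv}(\mathcal{C}_a)$ because the left side is convex.

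\section{Main result and proof outline}
\label{sec:main}

\subsection{Random code ensemble}

Fix a rate $R\in(0,1)$ and a bit degree $d$, and let $m=\lfloor(1-R)n\rfloor$. In the \emph{bit-degree-regular ensemble}, the sets $N(i)$, $i\in V$, are independent uniformly random $d$-subsets of $C$. The code is a \emph{$(\mu,p)$-expander} if $|N(S)|\ge p|S|$ for every set $S$ of at most $\mu n$ bits. We denote this event by $\mathcal{G}$.

\subsection{Statement of main result}

Let $d\ge4$, and let $p$ be a real number with $2d/3\le p\le d-4/3$. This covers all pairs $(d,p)$ allowed in~\cite{DDKW}, where $p$ is an integer with $2d/3<p\le d-2$. Set
\[
k=d-p,\qquad h=2p-d,
\]
so that $d=h+2k$ and $h\ge k\ge 4/3$. For $0<\alpha<(1-R)/d$, put $\lambda=d\alpha/(1-R)$, let $Z\sim\operatorname{Bin}(d,\lambda)$, and define
\begin{equation}\label{eq:theta}
\theta(\alpha)=e\left(\frac{(1+3\lambda/2)^d}{4^k}+\frac{\E[2^{Z-h};\,Z>h]}{\alpha}\right).
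\end{equation}
Here $\E[X;A]$ means $\E[X\mathbf{1}_A]$. As $\alpha\to0$ we have $\Prob[Z>h]=O(\alpha^2)$, so $\theta(\alpha)\to e\,4^{-k}<1/2$. Thus $\theta(\alpha)<1$ for all small $\alpha$, whatever $R$, $d$ and $p$ may be.

\begin{theorem}\label{thm:main}
Let $R,d,p$ be as above, and let $\theta(\alpha_c)<1$. Let $\mu>0$ be such that $\Prob[\mathcal{G}]\ge1/2$ for large $n$; by Lemma~\ref{lem:exp}, every small $\mu$ qualifies. Let $0<c<\mu\ln(1/\theta(\alpha_c))$. If at most $\lceil\alpha_c n\rceil$ bits are flipped, chosen independently of the code, then for all large $n$,
\[
\Prob[\text{LP success}\mid\mathcal{G}]\ge1-e^{-cn}.
\]
\end{theorem}

\begin{corollary}\label{cor:half}
Let $R=1/2$, $d=8$ and $\alpha\le0.006$. For a random code from the ensemble and $\lceil\alpha n\rceil$ random bit flips, LP decoding succeeds with probability $1-o(1)$.
\end{corollary}

The proof also yields an explicit bound at finite length, namely~\eqref{eq:finite} below.

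The inequality $\theta(\alpha_c)<1$ takes the place of the numerical conditions by which~\cite{DDKW} specifies its quadruples $(\alpha_c,c,\mu,p)$. The two criteria are different, and we have not compared them at every pair $(R,d)$. Ours gives three times the error fraction in the one case evaluated in~\cite{DDKW}, and a larger fraction at every fixed rate once $d$ is large. Our lemmas also improve on the fraction of~\cite{FMSSW} at every rate. The last two claims are proved in Appendix~\ref{app:comp}.

\subsection{Outline of main steps}

Fix a set $F$ of bits and any set $T\supseteq N(F)$ of checks. Let $Z_i=|N(i)\cap T|$, so that $Z_i=d$ for $i\in F$.

\begin{definition}
The \emph{demand} of bit $i$ is
\[
w_i=\begin{cases}Z_i+h,& i\in F,\\ Z_i-h,& i\notin F.\end{cases}
\]
A set $S$ of bits is \emph{overloaded} if all its members have positive demand and
\begin{equation}\label{eq:over}
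w(S)>2\,|N(S)\cap T|.
\end{equation}
\end{definition}

\subsubsection{From failure to an overloaded set}

\begin{lemma}[Level sets]\label{lem:level}
Suppose that the decoder fails on $F_0\ne V$. Then there is a bit $j\notin F_0$ such that, for $F=F_0\cup\{j\}$ and every $T\supseteq N(F)$, some set is overloaded.
\end{lemma}

\begin{IEEEproof}
Take $x$ as in~\eqref{eq:fail}, and choose $j\notin F_0$ with $x_j$ largest. Then $x(F)>x(V\setminus F)$. Indeed, this follows from~\eqref{eq:fail} if $x_j>0$, and otherwise $x$ is supported in $F_0$. Summing~\eqref{eq:cone} over $a\in T$ now gives
\[
2\sum_{a\in T}\max_{i\in N(a)}x_i\le\sum_{i\in V}Z_ix_i<\sum_{i\in V}w_ix_i .
\]
In terms of the level sets $S_\tau=\{i:x_i>\tau\}$, this says that
\[
\int_0^1 2\,|N(S_\tau)\cap T|\,d\tau<\int_0^1 w(S_\tau)\,d\tau .
\]
So some $S_\tau$ satisfies~\eqref{eq:over}. Deleting its bits of nonpositive demand preserves the inequality.
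\end{IEEEproof}

\subsubsection{Expansion excludes small sets}

\begin{lemma}[Small sets]\label{lem:small}
In a $(\mu,p)$-expander, every overloaded set has more than $\mu n$ bits.
\end{lemma}

\begin{IEEEproof}
Let $S$ consist of at most $\mu n$ bits of positive demand. Bit $i$ has $d-Z_i$ checks outside $T$, so
\[
|N(S)\cap T|\ge p|S|-\sum_{i\in S}(d-Z_i)=\sum_{i\in S}(Z_i-k).
\]
For $i\in F$ we have $2(Z_i-k)=d+h=w_i$. For $i\in S\setminus F$ we have $Z_i>h$, so $2(Z_i-k)-w_i=Z_i+h-2k>0$. Hence~\eqref{eq:over} fails.
\end{IEEEproof}

The following standard fact (compare~\cite{SS,BM}) is proved in Appendix~\ref{app:exp}.

\begin{lemma}[Random expansion]\label{lem:exp}
For every sufficiently small $\mu>0$, we have $\Prob[\mathcal{G}]\to1$ as $n\to\infty$.
\end{lemma}

It remains to show that large overloaded sets are unlikely.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

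\subsection{Counting overloaded sets}

Fix a set $F$ of $f\ge1$ bits with $df\le m$. Let $T$ be $N(F)$, padded with the lowest-numbered other checks to have exactly $df$ elements. Then $T$ depends only on the edges at $F$, and its size is not random.

Let $\lambda_n=df/m$, and let $Y$ be the number of elements that a random $d$-subset of $C$ shares with a fixed set of $df$ checks. Define
\begin{gather*}
A=4^{-k}(1+3\lambda_n/2)^d,\qquad B=\E[2^{Y-h};\,Y>h],\\
\theta_n=e\,(A+Bn/f).
\end{gather*}

\begin{lemma}[First moment]\label{lem:count}
For every $s\ge1$, the expected number of overloaded sets of size $s$ is at most $\theta_n^s$.
\end{lemma}

\begin{IEEEproof}
Put
\[
t=\min\{1,s/f\},\qquad z=\sqrt{1+3/t}\ \ge2 .
\]
Fix a set $S$ of size $s$. Write $S_1=S\cap F$ and $S_2=S\setminus F$, with sizes $s_1$ and $s_2$. We will show that
\begin{equation}\label{eq:one}
\Prob[S\text{ is overloaded}]\le(tA)^{s_1}(tB)^{s_2}.
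\end{equation}

List the edges from $S$ to $T$ one bit at a time, with the bits of $S_1$ first and each bit's edges in random order. Call an edge a \emph{repeat} if an earlier edge has the same check, and let $K$ be the number of repeats. Since $|N(S)\cap T|=\sum_{i\in S}Z_i-K$, inequality~\eqref{eq:over} reads
\[
2K>2ks_1+\sum_{i\in S_2}(Z_i+h).
\]
The indicator that $S$ is overloaded is therefore at most
\begin{equation}\label{eq:ind}
z^{2K}\,z^{-2ks_1}\prod_{i\in S_2}z^{-Z_i-h}\,\mathbf{1}\{Z_i>h\}.
\end{equation}
We bound the mean of~\eqref{eq:ind} by revealing the edges in order. An edge whose conditional probability of being a repeat is at most $\pi$ contributes a factor of at most $1+(z^2-1)\pi=1+3\pi/t$ to the mean of $z^{2K}$. Each bit must avoid its own earlier checks, but this only makes repeats less likely.

\emph{Edges at $S_1$.} The $\ell$th of these $ds_1$ edges is a repeat with probability at most $(\ell-1)/m$. Because $s_1\le tf$, the average of these bounds is at most $t\lambda_n/2$. By the AM--GM inequality, the product of the factors is at most $(1+3\lambda_n/2)^{ds_1}$.

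\emph{Edges at $S_2$.} Next reveal the remaining edges at $F$, which determine $T$. Whatever has been revealed, the numbers $Z_i$, $i\in S_2$, are independent copies of $Y$. Given these numbers, the sets $N(i)\cap T$ are independent uniformly random $Z_i$-subsets of $T$. The list covers at most $\min\{ds,df\}=t|T|$ checks. So each of these edges is a repeat with probability at most $t$, and contributes a factor of at most $4$.

Writing $\omega=2/z\le1$, we conclude that the mean of~\eqref{eq:ind} is at most
\begin{multline*}
\bigl(z^{-2k}(1+3\lambda_n/2)^d\bigr)^{s_1}\,\E\bigl[4^Yz^{-Y-h};\,Y>h\bigr]^{s_2}\\
=(\omega^{2k}A)^{s_1}\,\E\bigl[\omega^{Y+h}\,2^{Y-h};\,Y>h\bigr]^{s_2}.
\end{multline*}
On the event $Y>h$ we have $Y+h\ge2k$, so $\omega^{Y+h}\le\omega^{2k}$. Also $t+3\ge4t^{1/4}$ by AM--GM, and $k\ge4/3$, so
\[
\omega^{2k}=\Bigl(\frac{4t}{t+3}\Bigr)^k\le t^{3k/4}\le t .
\]
This proves~\eqref{eq:one}.

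Finally, sum~\eqref{eq:one} over all $S$ of size $s$. Expanding $(f\cdot tA+(n-f)\cdot tB)^s$ produces the term of each $S$ exactly $s!$ times. Using $s!\ge(s/e)^s$ and $t/s\le1/f$, we see that the sum is at most
\[
\frac{t^s(fA+nB)^s}{s!}\le\Bigl(\frac{e\,(fA+nB)}{f}\Bigr)^s=\theta_n^s .
\]
\end{IEEEproof}

\subsection{Completing the proof}

Condition on the set $F_0$ of flipped bits. Enlarging it if necessary, we may assume that $|F_0|=\lceil\alpha_cn\rceil$. Take $f=|F_0|+1$.

Suppose that $\mathcal{G}$ holds and the decoder fails. By Lemmas~\ref{lem:level} and~\ref{lem:small}, one of the at most $n$ sets $F=F_0\cup\{j\}$ admits an overloaded set of more than $\mu n$ bits. Whenever $df\le m$ and $\theta_n<1$, Lemma~\ref{lem:count} therefore gives
\begin{equation}\label{eq:finite}
\Prob[\text{LP failure and }\mathcal{G}]\le n\sum_{s>\mu n}\theta_n^s\le\frac{n\,\theta_n^{\mu n}}{1-\theta_n}.
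\end{equation}
As $n\to\infty$, we have $f/n\to\alpha_c$ and $\lambda_n\to\lambda<1$, and the law of $Y$ tends to $\operatorname{Bin}(d,\lambda)$. Hence $\theta_n\to\theta(\alpha_c)<1$. Dividing~\eqref{eq:finite} by $\Prob[\mathcal{G}]\ge1/2$ proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:half}, take $p=6$ and $\alpha_c=0.006$, so that $k=2$, $h=4$ and $\lambda=0.096$. The first term in~\eqref{eq:theta} is $1.144^8/16<0.184$. Using $\Prob[Z=\ell]\le\binom{8}{\ell}\lambda^\ell$, the second is at most
\[
\frac{112\lambda^5+112\lambda^6+64\lambda^7+16\lambda^8}{0.006}
\le\frac{112\lambda^5}{0.006\,(1-\lambda)}<0.169 .
\]
Thus $\theta(0.006)<0.353\,e<0.96$. Lemma~\ref{lem:exp} removes the conditioning on $\mathcal{G}$, and the corollary follows.

\section{Conclusion}
\label{sec:conc}

The theorem of~\cite{DDKW} follows from the check inequality~\eqref{eq:cone}, a passage to level sets, and one exponential moment. The count is short because the chance of a repeat is at most proportional to the size of the set. This lets one choice of $z$, scaled with that size, serve for all sets at once.

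The constant $0.006$ is still far below the error rates that girth arguments reach for other ensembles~\cite{ADS}. One source of loss is that we give the same weight to every check in $T$ and none to the others. It would be interesting to know whether a few levels of weights can narrow the gap while keeping the exponential bound.

\appendices

\section{Proof of Lemma~\ref{lem:exp}}
\label{app:exp}

Let $|S|=s\le m/d$, and reveal the $ds$ edges at $S$ one at a time. Each lands on a previously used check with conditional probability at most $ds/m$. If $|N(S)|<ps$, more than $ks$ edges do so, which has probability at most $2^{ds}(ds/m)^{ks}$. There are at most $(en/s)^s$ choices of $S$. So for small $\mu$,
\[
1-\Prob[\mathcal{G}]\le\sum_{1\le s\le\mu n}\bigl(D\,(s/n)^{k-1}\bigr)^s ,
\]
where $D$ depends only on $R$, $d$ and $p$. If $D\mu^{k-1}\le1/2$, the $s$th term is at most $2^{-s}$. Since $k>1$, each fixed term tends to zero, and so the sum does too.

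\section{Comparison with earlier constants}
\label{app:comp}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main} or Corollary~\ref{cor:half}.

The error fraction guaranteed in~\cite{FMSSW,Vid} on a $(\mu,p)$-expander is $\frac{3p-2d}{2p-d}\,\mu=(1-k/h)\mu$. The counting argument of those papers, combined with our lemmas, gives a strictly larger fraction.

\begin{proposition}
Let $h'=\lfloor h\rfloor+1$. On a $(\mu,p)$-expander, LP decoding corrects every set of at most $(1-k/h')\mu n-2$ errors.
\end{proposition}

\begin{IEEEproof}
Suppose that it fails. Take $F$ from Lemma~\ref{lem:level} and $T=N(F)$, and note that $|F|<(1-k/h')\lfloor\mu n\rfloor$. By Lemma~\ref{lem:small}, there is a set $U\supseteq F$ of exactly $\lfloor\mu n\rfloor$ bits of positive demand. Each bit of $U\setminus F$ has at least $h'$ checks in $T$, so
\[
p|U|\le|N(U)|\le d|F|+(d-h')(|U|-|F|).
\]
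This gives $|F|\ge(1-k/h')|U|$, a contradiction.
\end{IEEEproof}

\begin{proposition}
Fix $R$ and $\lambda\in(0,1/3)$, and let $\alpha=(1-R)\lambda/d$. For all large $d$ there is a $p$ with $\theta(\alpha)<1$. The conditions of~\cite{DDKW} force $\lambda<1/4$ for every $d$.
\end{proposition}

\begin{IEEEproof}
Choose $p$ so that $4^k=(3/2)^d$. Then $k/d=0.29\ldots$, which is admissible, and $2^{-h}=(3/4)^d$. Since $\E[2^Z]=(1+\lambda)^d$,
\[
\frac{\theta(\alpha)}{e}\le\Bigl(\frac{2+3\lambda}{3}\Bigr)^d+\frac{d}{(1-R)\lambda}\Bigl(\frac{3+3\lambda}{4}\Bigr)^d\longrightarrow0 .
\]

The conditions of~\cite{DDKW} require the exponent in Lemma~5 of that paper to be negative at $s=\alpha$. This says that $H(y)<\lambda\log_2(1/y)$ for some $y\in(2\lambda/3,1)$, where $H$ is the binary entropy. Consequently
\[
\frac{H(y)}{y\log_2(1/y)}=1+\frac{1-y}{\ln(1/y)}\cdot\frac{\ln(1/(1-y))}{y}<\frac32 .
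\]
Both factors in the product increase with $y$, and at $y=1/6$ the product is $5\ln(1.2)/\ln 6>1/2$. Hence $y<1/6$ and $\lambda<1/4$.
\end{IEEEproof}

\end{document}
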